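\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par}

\begin{document}

\title{Exact law for the acceleration effect in frustrated oscillator networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupling can make a population of oscillators rotate faster than it does when uncoupled. Aonishi, Kurata, and Okada attributed this acceleration effect to the phase lag $\beta_0$ produced by curved isochrons and, in frustrated networks, to the Onsager reaction term. Their theory is heuristic and is restricted to memory retrieval states. We prove that in every reciprocal Sakaguchi--Kuramoto network the shift of the mean frequency equals $\tan\beta_0$ times the phase-space contraction rate per oscillator. For almost every initial condition, $\beta_0$ alone therefore fixes the direction of the effect, at any size and any loading rate, and in glassy and chaotic states as well. For a general coupling function and a given degree of reciprocity, we determine the exact range of the shift over all networks. This gives a necessary and sufficient condition for acceleration that is stricter than the two-body condition. For the associative memory with symmetric dilution, we bound the shift away from zero, uniformly in the system size and at every loading rate. The bounds cover all stable locked states when $\beta_0<\pi/4$, and all states when noise is present. At strong noise, symmetric and asymmetric dilution with connectivity $c$ give shifts in the ratio $1:c$.
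\end{abstract}
\maketitle

\section{Introduction}

Interacting oscillators usually do not rotate at the average of their natural frequencies. The difference, known as the acceleration (deceleration) effect, occurs in neuron models \cite{hansel} and in the mean field model of Sakaguchi and Kuramoto (SK) \cite{sk}. Its sign and size can be computed once the collective state is known. In a frustrated network that state is usually not known, so we need a way to determine the effect without it.

Aonishi, Kurata, and Okada (AKO) \cite{ako} studied the effect in two settings. From a pair of oscillators with curved isochrons, they identified an unbalanced interaction, described by a phase lag $\beta_0$, as its minimal mechanism. For an oscillator associative memory, they found that the Onsager reaction term (ORT) adds to the rotation speed, and adds more under symmetric than under asymmetric dilution. This second result rests on the self-consistent signal-to-noise analysis \cite{scsna}, which has heuristic steps and whose treatment of the ORT has been disputed \cite{yoshioka}. It applies only to retrieval states, and hence only below the storage capacity. Spurious states were examined by simulation.

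Later theories of the related oscillator glass \cite{daido} use dynamical mean field equations \cite{pruser1,pruser2,reddy}. These have been solved numerically, perturbatively, or after a spherical approximation \cite{ikeda}. For nonrandom couplings, the locked frequency has been expanded in the frequency scatter \cite{tonjes}. The closest work to ours is that of Le\'on and Paz\'o \cite{leon}. For Gaussian couplings without a phase lag, they wrote the individual frequency shifts and the phase-space contraction as imaginary and real parts of one local quantity, and they computed both to second order in the coupling. We know of no result that fixes the sign or the size of the acceleration effect in arbitrary states of a frustrated network.

In the first part of this paper, we show that a phase lag makes the mean frequency shift of a reciprocal network exactly proportional to the contraction rate (Theorem 1). The mean contraction rate cannot be negative, as is well known in nonequilibrium statistical mechanics \cite{ruelle,evans}, and this decides the direction of the effect. We then treat arbitrary coupling functions and partial reciprocity. There the same constraint turns out to be the only one, so we obtain the exact range of the effect (Theorem 2).

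In the second part, we show that frustration keeps the effect away from zero (Theorems 3 and 4). The controlling quantity is the weight of the two-step loops $i\to j\to i$, which also generate the ORT. Applied to the AKO model, these results establish the acceleration at every loading rate, with no assumption about retrieval. All theorems hold at finite system size, and none uses a mean field closure.

\section{Phase equation}

We start from the phase description of $N$ weakly coupled limit cycles \cite{kuramoto,ako},
\begin{equation}
d\phi_i=f_i(\phi)\,dt+\sqrt{2D}\,dW_i,\qquad
f_i=\omega_i+\sum_{j(\neq i)}J_{ij}\,\Gamma(\phi_j-\phi_i+\beta_{ij}).
\label{model}
\end{equation}
Here $\Gamma$ is smooth and $2\pi$-periodic, $J_{ij}\ge0$, and $\beta_{ji}=-\beta_{ij}$. The $W_i$ are independent Wiener processes and $D\ge0$. The AKO model has $D=0$. We call the network \emph{reciprocal} if $J_{ij}=J_{ji}$.

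Define the instantaneous frequency shift and the contraction rate per oscillator by
\begin{equation}
a(\phi)=\frac1N\sum_i(f_i-\omega_i),\qquad
\lambda(\phi)=-\frac1N\sum_i\frac{\partial f_i}{\partial\phi_i}.
\end{equation}
Let $A_T$ and $\Lambda_T$ be their averages along a trajectory over $0\le t\le T$. Up to a Brownian term that vanishes as $T\to\infty$, $A_T$ is the mean resultant frequency minus the mean natural frequency $\overline\omega$. We use it as the measure of the acceleration effect. In a state locked at frequency $\Omega$, it equals $\Omega-\overline\omega$. In a partially locked state, the mean frequency generally differs from the frequency of the locked cluster \cite{petkoski}.

Let $m$ be the uniform probability measure on the torus of phases. Densities are taken with respect to $m$, and $\langle\cdot\rangle$ is the average over initial phases and noise. ``Almost surely'' means for $m$-almost every initial condition and almost every noise path. The following lemma is a known fact \cite{ruelle,evans}; we include its short proof.

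\begin{lemma}
For uniform initial phases, $\langle e^{-NT\Lambda_T}\rangle=1$. If the initial density is at most $e^{\kappa N}$, then ${\rm Prob}(\Lambda_T\le-\delta)\le e^{-N(\delta T-\kappa)}$. Almost surely, $\liminf_{T\to\infty}\Lambda_T\ge0$.
\end{lemma}
\begin{pf}
Fix the noise path. Then $\phi-\sqrt{2D}\,W$ obeys an ordinary differential equation, so $\phi(0)\mapsto\phi(T)$ is a diffeomorphism of the torus. By Liouville's formula its Jacobian is $e^{-NT\Lambda_T}$, which must integrate to one. Markov's inequality gives the probability bound. For each $\delta>0$ this bound is summable over integer $T$. The last claim follows from the Borel--Cantelli lemma and the boundedness of $\lambda$.
\end{pf}

For $D>0$ we also need the entropy balance. Let $p_t$ be the density of the phases, and put $S_t=\int p_t\ln p_t\,dm\ge0$ and $I_t=\int|\nabla p_t|^2/p_t\,dm$. Integration by parts in the Fokker--Planck equation gives
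\begin{equation}
\frac{dS_t}{dt}=N\langle\lambda(\phi(t))\rangle-D I_t .
\label{entropy}
\end{equation}

\section{Acceleration effect in reciprocally coupled oscillators ($N$-body system)}

In this section, $\Gamma(x)=\sin(x+\beta_0)$ with $0<\beta_0<\pi/2$. Negative lags follow from $\phi\to-\phi$, which exchanges acceleration and deceleration. Put $s_i=e^{\ii\phi_i}$ and $K_{ij}=J_{ij}e^{\ii\beta_{ij}}$, with $K_{ii}=0$. Then
\begin{equation}
f_i=\omega_i+\im q_i,\qquad q_i=e^{\ii\beta_0}\,\overline s_i\,(Ks)_i .
\label{complex}
\end{equation}
Since $(Ks)_i$ does not depend on $\phi_i$, we have $\partial f_i/\partial\phi_i=-\re q_i$, as in Ref.~\cite{leon}. Summing over $i$ gives
\begin{equation}
\lambda+\ii a=e^{\ii\beta_0}\,\frac{s^\dagger Ks}{N}.
\label{master}
\end{equation}
The network is reciprocal exactly when $K$ is Hermitian. This covers real symmetric couplings of either sign, and Hebbian couplings with symmetric dilution.

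\begin{theorem}
Let $K$ be Hermitian. For every $N$, all natural frequencies, every $D\ge0$, and every trajectory,
\begin{equation}
A_T=\Lambda_T\tan\beta_0 .
\label{law}
\end{equation}
Consequently:

(i) Almost surely, $\liminf_{T\to\infty}A_T\ge0$.

(ii) For uniform initial phases, $\langle\exp(-NTA_T\cot\beta_0)\rangle=1$. If the initial density is at most $e^{\kappa N}$, then
\[
{\rm Prob}(A_T\le-\delta)\le\exp[-N(\delta T\cot\beta_0-\kappa)].
\]

(iii) For $D=0$, the shift in any ergodic invariant state is $-\tan\beta_0$ times the mean of its $N$ Lyapunov exponents.

(iv) For $D>0$, the stationary shift is $(DI/N)\tan\beta_0$, where $I$ is the Fisher information of the stationary density.
\end{theorem}
\begin{pf}
The number $s^\dagger Ks$ is real, so Eq.~(\ref{master}) gives $a=\lambda\tan\beta_0$ at every point. Claims (i) and (ii) are now Lemma 1. Claim (iii) holds because the Lyapunov exponents sum to the mean divergence. Claim (iv) is Eq.~(\ref{entropy}) with $dS_t/dt=0$.
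\end{pf}

Thus no reciprocal network decelerates, whether its couplings are attractive, repulsive, or frustrated. Claim (ii) includes cued recall: starting each phase uniformly within $\pi e^{-\kappa}$ of a stored pattern gives the density $e^{\kappa N}$. The inequality in (i) cannot always be strict, because two oscillators that drift past each other have zero mean shift.

The diffusively coupled clocks of Ref.~\cite{ako} have $\Gamma(x)=[\sin(x+\beta_0)-\sin\beta_0]/\cos\beta_0$. The constant term only displaces the natural frequencies, and the law becomes $A_T=(\Lambda_T-\overline J)\tan\beta_0$, where $\overline J=N^{-1}\sum_{ij}J_{ij}$. Since $\lambda\le\overline J$, the long-time shift almost surely lies between $-\overline J\tan\beta_0$ and $0$.

\section{Range of the acceleration effect for general coupling functions}

We now return to a general $\Gamma$, with even part $\Gamma_e$ and odd part $\Gamma_o\not\equiv0$. Normalize the couplings by $\sum_{ij}J_{ij}=N$, and define the reciprocity
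\begin{equation}
\rho=\frac1N\sum_{i\ne j}\min(J_{ij},J_{ji})\in[0,1].
\end{equation}
In the $(\lambda,a)$ plane, a one-way link and a two-way link trace the curves
\begin{equation}
\gamma_1(x)=(\Gamma'(x),\Gamma(x)),\qquad
\gamma_2(x)=\tfrac12[\gamma_1(x)+\gamma_1(-x)]=(\Gamma_o'(x),\Gamma_e(x)).
\end{equation}
Writing ${\rm conv}$ for the convex hull, define the compact convex sets
\begin{equation}
C_\rho=\rho\,{\rm conv}\,\gamma_2+(1-\rho)\,{\rm conv}\,\gamma_1,\qquad
C_\rho^+=C_\rho\cap\{\lambda\ge0\}.
\end{equation}

\begin{theorem}
(a) In every network with reciprocity $\rho$, all limit points of $(\Lambda_T,A_T)$ as $T\to\infty$ lie in $C_\rho^+$ almost surely.

(b) For $D=0$, every point of $C_\rho^+$ is a limit of values of $(\lambda,a)$ at locked states that are exponentially stable up to a common rotation. The networks can be chosen with reciprocity $\rho$ and identical natural frequencies.

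The sharp bounds on the acceleration effect are therefore
\begin{align}
A_{\min}&=\max_{\tau\ge0}\Big\{\rho\min_x(\Gamma_e-\tau\Gamma_o')+(1-\rho)\min_x(\Gamma-\tau\Gamma')\Big\},\label{amin}\\
A_{\max}&=\min_{\tau\ge0}\Big\{\rho\max_x(\Gamma_e+\tau\Gamma_o')+(1-\rho)\max_x(\Gamma+\tau\Gamma')\Big\}.\label{amax}
\end{align}
\end{theorem}
\begin{pf}
(a) The variable $x_{ij}=\phi_j-\phi_i+\beta_{ij}$ satisfies $x_{ji}=-x_{ij}$. A pair with $J_{ij}\ge J_{ji}$ contributes $2J_{ji}\gamma_2(x_{ij})+(J_{ij}-J_{ji})\gamma_1(x_{ij})$ to $N(\lambda,a)$. Hence $(\lambda,a)\in C_\rho$ at all times, and by convexity so is its time average. Lemma 1 completes the proof of (a).

(b) The function $\Gamma_o'$ has zero mean and is not identically zero. Also ${\rm conv}\,\gamma_2\subset C_\rho$. So $C_\rho$ contains points with $\lambda>0$, and by convexity they are dense in $C_\rho^+$. Fix such a point and write it, with probability measures $\mu_1$ and $\mu_2$, as
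\[
(\lambda_*,a_*)=\rho\int\gamma_2\,d\mu_2+(1-\rho)\int\gamma_1\,d\mu_1 .
\]
Place $N=2n+1$ identical oscillators on a ring. For each distance $d=1,\dots,n$, make one independent choice, used for all $i$.
\begin{itemize}
\item With probability $\rho$, draw $x_d$ from $\mu_2$ and set $J_{i,i+d}=J_{i+d,i}=1/2n$. Put $(\lambda_d,a_d)=\gamma_2(x_d)$.
\item Otherwise, draw $x_d$ from $\mu_1$ and set $J_{i,i+d}=1/n$, $J_{i+d,i}=0$. Put $(\lambda_d,a_d)=\gamma_1(x_d)$.
\end{itemize}
In both cases set $\beta_{i,i+d}=x_d$. (Random offsets are also used to average a coupling function in Ref.~\cite{smirnov}.)

The configuration with equal phases is a locked state, with $(\lambda,a)=n^{-1}\sum_d(\lambda_d,a_d)\to(\lambda_*,a_*)$. Its Jacobian is circulant. The eigenvalue with wave number $l=1,\dots,N-1$ has real part
\[
-\frac1n\sum_{d=1}^n\lambda_d\Big(1-\cos\frac{2\pi ld}{N}\Big),
\]
whose expectation is $-\lambda_*(1+1/2n)$. By Hoeffding's inequality and a union bound over $l$, all these real parts are below $-\lambda_*/2$ with probability tending to one. The remaining mode is the common rotation.

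The reciprocity tends to $\rho$, and it equals $\rho$ if $\rho$ is $0$ or $1$. Otherwise we rescale the two groups of links by factors $1+o(1)$ to make it exactly $\rho$. This changes the quantities above by $o(1)$ and proves (b).

Finally, $C_\rho$ contains a point with $\lambda>0$, so Lagrange duality gives $\min_{C_\rho^+}a=\max_{\tau\ge0}\min_{C_\rho}(a-\tau\lambda)$. The inner minimum splits over the two summands of $C_\rho$, which gives Eq.~(\ref{amin}). Equation (\ref{amax}) follows in the same way.
\end{pf}

A stable locked state attracts an open set of initial conditions. Setting $\rho=1$, we therefore obtain a complete criterion.

\begin{corollary}
For $D=0$, no reciprocal network decelerates on a set of initial conditions of positive measure if and only if there is a $\tau\ge0$ with
\begin{equation}
\Gamma_e(x)\ge\tau\,\Gamma_o'(x)\quad\mbox{for all }x .
\label{criterion}
\end{equation}
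\end{corollary}

The SK coupling satisfies Eq.~(\ref{criterion}) with equality at $\tau=\tan\beta_0$. Two further consequences are worth noting.

First, a two-body analysis cannot decide the direction of the effect. Take $\Gamma(x)=\sin x+\epsilon\sin^2x\cos x$ with $\epsilon>0$. A reciprocal pair obeys $\dot x=\omega_2-\omega_1-2\sin x$, and its shift is $\epsilon\sin^2x\cos x$. If the pair locks, then almost surely $\cos x\ge0$ and the shift is nonnegative. If it drifts, the shift integrates to zero over each turn. So no pair decelerates. However, the midpoint of $\gamma_2(0)$ and $\gamma_2(3\pi/4)$ has $\lambda>0$ and $a=-\epsilon/(4\sqrt2)$. A frustrated network of the same oscillators therefore has a stable decelerated state.

Second, reciprocity cannot be weakened in Theorem 1. For $\Gamma(x)=\sin(x+\beta_0)$, Eqs.~(\ref{amin}) and (\ref{amax}) give
\begin{equation}
A_{\max}=\rho\sin\beta_0+1-\rho,\qquad
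A_{\min}=-\min_{\tau\ge0}\big\{\rho|\sin\beta_0-\tau\cos\beta_0|+(1-\rho)\sqrt{1+\tau^2}\big\}.
\end{equation}
Thus $A_{\min}<0$ for every $\rho<1$. It equals $-(1-\rho)/\cos\beta_0$ when $\rho\ge(1-\rho)\tan\beta_0$.

\section{Frustrated coupled oscillator systems}

We next ask how large the effect must be. We use Eq.~(\ref{complex}) with $0<\beta_0<\pi/2$ and any nonzero complex matrix $K$ with zero diagonal. Its operator norm is denoted by $k=\|K\|$. The relevant measure of frustration is the loop weight
\[
\frac1N\tr K^2=\frac1N\sum_{ij}K_{ij}K_{ji}.
\]
It is $O(1/N)$ in the uniform SK model and of order one in a memory with extensive loading.

\subsection{Locked states}

Let $D=0$. We call a locked state \emph{stable} if its Jacobian has no eigenvalue with positive real part. Define the matrix $X_{ij}=K_{ij}\overline K_{ji}$.

\begin{theorem}
For any natural frequencies, every stable locked state satisfies
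\begin{equation}
\lambda\ge\frac1{4k}\Big[\frac1N\re\big(e^{2\ii\beta_0}\tr K^2\big)-\|X\|\Big].
\label{locked}
\end{equation}
If $K$ is Hermitian, $\Omega-\overline\omega$ is at least $\tan\beta_0$ times the right-hand side.
\end{theorem}
\begin{pf}
The Jacobian is $\mathcal J=B-{\rm diag}(d_i)$, where $B_{ij}=\re(e^{\ii\beta_0}\overline s_iK_{ij}s_j)$ and $d_i=\sum_jB_{ij}$. We have $B_{ii}=0$ and $\|B\|\le k$. The identity $2\re u\,\re v=\re(uv)+\re(u\overline v)$ gives
\begin{equation}
2\tr B^2=\re\big(e^{2\ii\beta_0}\tr K^2\big)+\re\sum_{ij}\overline s_i^{\,2}X_{ij}s_j^2
\ge\re\big(e^{2\ii\beta_0}\tr K^2\big)-N\|X\| .
\label{trB}
\end{equation}
Let $x_l\ge0$ be the real parts of the eigenvalues of $-\mathcal J$, so that $\sum_lx_l=N\lambda$. Let $y_l$ be the eigenvalues of the symmetric part of $-\mathcal J$. By Fan's theorem, $(x_l)$ is majorized by $(y_l)$. By Weyl's inequality, $y_l\le d_l+k$ when both lists are sorted \cite{bhatia}. Since $(x-k)_+^2$ is convex and nondecreasing,
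\[
\sum_l(x_l-k)_+^2\le\sum_l(y_l-k)_+^2\le\sum_ld_l^2 .
\]
For $x\ge0$ we have $x^2\le(x-k)_+^2+2kx$. Also, $\re z^2\le(\re z)^2$ for each eigenvalue $z$. Therefore
\[
\tr B^2+\sum_ld_l^2=\tr\mathcal J^2\le\sum_lx_l^2\le\sum_ld_l^2+2kN\lambda .
\]
Together with Eq.~(\ref{trB}), this proves Eq.~(\ref{locked}). The last claim is Eq.~(\ref{law}).
\end{pf}

The proof shows the mechanism. Two-step loops spread the eigenvalues along the real axis. A state can then be stable only if their mean is sufficiently negative, and by Theorem 1 that mean is the frequency shift up to the factor $-\tan\beta_0$.

\subsection{Arbitrary states in the presence of noise}

Large frustrated networks are often chaotic rather than locked \cite{leon}. With noise of any strength, we can treat all states at once. Define
\begin{equation}
G_0=\frac1{2N}\sum_{i\neq j}\frac{|K_{ij}|^2+e^{2\ii\beta_0}K_{ij}K_{ji}}{2D+\ii(\omega_i-\omega_j)},\qquad
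Q=\frac1N\sum_{i\ne j}\frac{2D\,|K_{ij}|^2}{4D^2+(\omega_i-\omega_j)^2}.
\end{equation}

\begin{theorem}
Let $D>0$, and let the initial density be smooth with $S_0\le\kappa N$. For all $N$, all natural frequencies, and all $T>0$,
\begin{equation}
\big|\langle\Lambda_T+\ii A_T\rangle-G_0\big|\le\frac{4k^2}{D^{3/2}}\Big(\langle\Lambda_T\rangle+\frac\kappa T\Big)^{1/2}+\frac k{DT}.
\label{twosided}
\end{equation}
If $K$ is Hermitian and $T\ge3k/(DQ\cos\beta_0)$, then
\begin{equation}
\langle A_T\rangle\ge\frac{\sin2\beta_0}{2}\min\Big\{\frac Q3,\ \frac{Q^2D^3}{144k^4}\Big\}-\frac{\kappa\tan\beta_0}{T}.
\label{lower}
\end{equation}
\end{theorem}

The proof is given in Appendix A. No smallness of the coupling is assumed. The waiting time is controlled by $k$, $Q$, and $\kappa$, not by the mixing time, so the theorem also applies to long-lived metastable states.

An arbitrary initial point can be used if we start averaging at $t=1$. By Girsanov's formula, the relative entropy of the process with respect to the uncoupled one is at most $Nk^2/4D$ up to that time. The uncoupled density at $t=1$ is at most $(\sum_{n\in\mathbb Z}e^{-Dn^2})^N$. We may therefore take
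\begin{equation}
\kappa=\frac{k^2}{4D}+\ln\sum_{n\in\mathbb Z}e^{-Dn^2}.
\label{kappa}
\end{equation}

\subsection{Symmetric and asymmetric dilution}

We now apply these results to the AKO model. For $i\ne j$,
\begin{equation}
K_{ij}=\frac{c_{ij}}{c}H_{ij},\qquad H_{ij}=\frac1N\sum_{\mu=1}^p\xi_i^\mu\overline\xi{}_j^\mu,\qquad \frac pN\to\alpha>0 .
\label{hebb}
\end{equation}
The $\xi_i^\mu$ are independent and uniform on the unit circle. Each $c_{ij}$ equals $1$ with probability $c\in(0,1]$ and $0$ otherwise. Different unordered pairs are independent, and $E[c_{ij}c_{ji}]=c^2+\eta c(1-c)$. Symmetric dilution has $\eta=1$, and asymmetric dilution has $\eta=0$. The $\omega_i$ are independent samples from an arbitrary law $g$. Patterns, dilution, and frequencies are mutually independent. Put
\begin{equation}
\alpha_\eta=\alpha+\eta\,\frac{\alpha(1-c)}c,\qquad
g_D=\iint\frac{2D\,g(d\omega)\,g(d\omega')}{4D^2+(\omega-\omega')^2}>0 .
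\end{equation}

\begin{lemma}
There is an absolute constant $C$ such that $k\le k_*=1+C\sqrt{\alpha/c}$ with probability tending to one as $N\to\infty$. Moreover, in probability,
\[
\|X\|\to0,\qquad \frac{\tr K^2}N\to\alpha_\eta,\qquad Q\to\frac\alpha c\,g_D,\qquad
G_0\to\frac{g_D}2\Big(\frac\alpha c+e^{2\ii\beta_0}\alpha_\eta\Big).
\]
\end{lemma}

The proof is given in Appendix B.

\begin{corollary}
Fix any $\alpha>0$, $c$, and $g$. The following hold with probability tending to one over the disorder. In (a)--(c), the dilution is symmetric.

(a) For every $D\ge0$, we have $A_T\le k_*\sin\beta_0$, and almost surely $\liminf A_T\ge0$.

(b) For $D=0$ and $\beta_0<\pi/4$, every stable locked state, retrieval or spurious, has
\[
\Omega-\overline\omega\ge\frac{\alpha\tan\beta_0\cos2\beta_0}{4c\,k_*}-o(1).
\]

(c) For every $D>0$ there are $A_*>0$ and $T_0$, independent of $N$, with the following property. From every initial state, the expected shift averaged over $[1,1+T]$ is at least $A_*$ for all $T\ge T_0$.

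(d) For every $\eta$ and every $D\ge k_*$, the stationary shift satisfies
\begin{equation}
\Big|\langle a\rangle-\tfrac12\,\alpha_\eta\,g_D\sin2\beta_0\Big|\le\frac{19k_*^3}{D^2}+o(1).
\label{ratio}
\end{equation}
\end{corollary}
\begin{pf}
We use Lemma 2 throughout. Claim (a) follows from Eq.~(\ref{master}) and Theorem 1, and (b) from Theorem 3. Claim (c) follows from Eqs.~(\ref{lower}) and (\ref{kappa}).

For (d), start from the stationary density and let $T\to\infty$ in Eq.~(\ref{twosided}). With $b=4k^2D^{-3/2}$, we get $\langle\lambda\rangle\le|G_0|+b\langle\lambda\rangle^{1/2}$. Hence $\langle\lambda\rangle^{1/2}\le|G_0|^{1/2}+b$. Since $|G_0|\le k^2/2D$, the error in Eq.~(\ref{twosided}) is at most $2\sqrt2\,k^3/D^2+16k^4/D^3\le19k^3/D^2$. Now take imaginary parts.
\end{pf}

These bounds have the correct order at large loading. Suppose $\alpha/c\ge1$, and scale $D$ and the natural frequencies in proportion to $\sqrt{\alpha/c}$. At fixed $\beta_0$, the lower bounds in (b) and (c) and the upper bound in (a) are then all of order $\sqrt{\alpha/c}$. The acceleration effect thus keeps growing beyond the storage capacity, where the AKO theory has no retrieval solution.

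Equation (\ref{ratio}) identifies the role of the ORT. In Ref.~\cite{ako}, the ORT to first order in the susceptibility $U$ is $(\alpha/c)U$ for symmetric dilution and $\alpha U$ for asymmetric dilution. These coefficients are exactly $\alpha_1$ and $\alpha_0$. Since $Dg_D\to1/2$, the ratio of the two shifts tends to $\alpha_1/\alpha_0=1/c$ when $N\to\infty$ and then $D\to\infty$.

In the Gaussian oscillator glass without a ferromagnetic bias, the two cases separate at every coupling strength. For Hermitian couplings of variance proportional to $1/N$, the norm $k$ stays bounded and $Q$ has a positive limit. So (c) holds by the same argument. Now take independent circular Gaussian $K_{ij}$, an even $g$, and uniform initial phases. The matrix $e^{\ii\beta_0}K$ has the same law as $K$, so we may set $\beta_0=0$. The map $(\phi,K,\omega,W)\to(-\phi,\overline K,-\omega,-W)$ then preserves the ensemble and reverses $A_T$. The disorder-averaged shift is therefore exactly zero.

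\section{Conclusion}

We have shown that the acceleration effect of a reciprocal SK network is its phase-space contraction rate multiplied by $\tan\beta_0$. This fixes the direction of the effect in retrieval, glassy, and chaotic states alike. It also means that the sum of the Lyapunov exponents can be read from the rotation speeds alone. For general coupling functions, Eqs.~(\ref{amin}) and (\ref{amax}) give the exact range of the effect, and Eq.~(\ref{criterion}) replaces the two-body condition. For the associative memory with symmetric dilution, we proved lower bounds that are uniform in $N$ at every loading rate.

The results have three limitations. First, they concern the mean frequency. They do not give the overlap, the storage capacity, or the frequency of a partially locked cluster. Second, for the Hebbian model with asymmetric dilution, we determine the shift only at strong noise. Third, the bound (\ref{lower}) vanishes as $D\to0$, and Theorem 3 does not assert that locked states exist. For noiseless states that are not locked, we have proved only that the shift is nonnegative. By Eq.~(\ref{law}), making this bound strict and uniform in $N$ is equivalent to proving that such states contract phase space at an extensive rate. That problem remains open.

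\appendix

\section{Derivation of the bounds in the presence of noise}

The idea is as follows. If the contraction is small, Eq.~(\ref{entropy}) keeps the phases close to uniform. But uniform phases generate the contraction $\re G_0$. Evolution equations of low-order observables have been used in a related way to bound spin-glass energies \cite{bgj}.

We use two published inequalities. The uniform measure on a circle of length $2\pi$ satisfies the logarithmic Sobolev inequality $S\le I/2$ \cite{weissler}, and by tensorization so does $m$. The Otto--Villani theorem \cite{otto} then gives, for the quadratic Wasserstein distance,
\begin{equation}
\mathcal W(p_t,m)^2\le2S_t\le I_t .
\label{transport}
\end{equation}

\emph{Step 1: an evolution equation.} Put $L=e^{\ii\beta_0}K$ and $\hat\omega={\rm diag}(\omega_i)$, and define
\[
M=\int_0^\infty e^{-2Dt}e^{-\ii\hat\omega t}Le^{\ii\hat\omega t}\,dt,\qquad
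M_{ij}=\frac{L_{ij}}{2D+\ii(\omega_i-\omega_j)} .
\]
The integral shows that $\|M\|\le k'=k/2D$. Let $\chi=s^\dagger Ms$. The generator of the uncoupled process multiplies $\overline s_is_j$ by $-2D-\ii(\omega_i-\omega_j)$. It therefore maps $\chi$ to $-s^\dagger Ls=-N(\lambda+\ii a)$, and
\begin{equation}
\frac{d\langle\chi\rangle}{dt}=-N\langle\lambda+\ii a\rangle+\langle R\rangle,\qquad
R=\sum_j(\im q_j)\,\frac{\partial\chi}{\partial\phi_j}.
\label{evol}
\end{equation}
Write $u=Ls$, $v=Ms$, and $y=M^\dagger s$. Then $\partial\chi/\partial\phi_j=\ii(s_j\overline y_j-\overline s_jv_j)$, so
\begin{equation}
R=\frac12\sum_j\big(u_j\overline y_j+\overline u_jv_j-\overline s_j^{\,2}u_jv_j-s_j^2\,\overline u_j\overline y_j\big).
\label{R}
\end{equation}
The quantities $u_j$, $v_j$, and $y_j$ do not depend on $s_j$. Under $m$, the last two terms therefore have zero mean. The first two give
\[
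\int R\,dm=\frac12\sum_{ij}(L_{ji}+\overline L_{ij})M_{ij}=NG_0 .
\]

\emph{Step 2: comparison with uniform phases.} Couple $s$, with density $p_t$, to a uniform $s'$ so that $E\|s-s'\|^2\le\mathcal W^2$. Primes on $u,v,y$ denote values at $s'$. We have
\[
\sum_j|u_jv_j-u'_jv'_j|\le\|u-u'\|\,\|v\|+\|u'\|\,\|v-v'\|\le2kk'\sqrt N\,\|s-s'\|.
\]
The same bound holds for the other three products in Eq.~(\ref{R}).

The factor $\overline s_j^{\,2}$ in the third term produces the further difference
\[
\sum_j|s_j^2-s_j'^2|\,|u'_jv'_j|\le2\|s-s'\|\Big(\sum_j|u'_j|^2|v'_j|^2\Big)^{1/2}.
\]
For uniform phases, $E|\sum_lb_ls'_l|^4\le2(\sum_l|b_l|^2)^2$. Each row of a matrix has length at most the operator norm, so $E|u'_j|^2|v'_j|^2\le2k^2k'^2$. By the Cauchy--Schwarz inequality, the further difference has mean at most $2\sqrt2\,kk'\sqrt N\,\mathcal W$. The fourth term is treated in the same way. Adding the contributions and using Eq.~(\ref{transport}), we obtain
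\begin{equation}
|\langle R\rangle-NG_0|\le(4+2\sqrt2)\,kk'\sqrt N\,\mathcal W\le\frac{4k^2}{D}\sqrt{NI_t}.
\label{Rbound}
\end{equation}

\emph{Step 3: time average.} Integrating Eq.~(\ref{entropy}) and using $S_T\ge0$ gives
\[
\frac1T\int_0^TI_t\,dt\le\frac ND\,x,\qquad x=\langle\Lambda_T\rangle+\frac\kappa T .
\]
In particular, $x\ge0$. Now average Eq.~(\ref{evol}) over $[0,T]$ and divide by $N$. Since $|\chi|\le Nk'$, the boundary term is at most $k/DT$. Equation (\ref{Rbound}) and the concavity of the square root give Eq.~(\ref{twosided}).

\emph{Step 4: Hermitian couplings.} Here $K_{ij}K_{ji}=|K_{ij}|^2$. Symmetrizing the sum in $i$ and $j$ gives $G_0=e^{\ii\beta_0}Q\cos\beta_0$. Theorem 1 gives $\langle\Lambda_T+\ii A_T\rangle=e^{\ii\beta_0}\langle\Lambda_T\rangle/\cos\beta_0$. Equation (\ref{twosided}) then implies
\[
Q\cos\beta_0\le\frac x{\cos\beta_0}+\frac{4k^2}{D^{3/2}}\sqrt x+\frac k{DT}.
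\]
By the assumption on $T$, the last term is at most one third of the left-hand side. One of the other two terms is then at least one third of it, so
\[
x\ge\cos^2\!\beta_0\,\min\Big\{\frac Q3,\ \frac{Q^2D^3}{144k^4}\Big\}.
\]
Since $\langle A_T\rangle=(x-\kappa/T)\tan\beta_0$, this is Eq.~(\ref{lower}).

\section{Estimates for diluted Hebbian couplings}

We prove Lemma 2. Set $H_{ii}=0$. Each $NH_{ij}$ is a sum of $p$ independent centered variables of modulus one. Hence $E|H_{ij}|^2=p/N^2$ and $E|H_{ij}|^{2r}=O(N^{-r})$ for every fixed $r$.

\emph{Norm of $K$.} Let $\Xi$ be the $N\times p$ pattern matrix, so that $H=\Xi\Xi^\dagger/N-p/N$. By the Bai--Yin theorem \cite{bai}, the largest eigenvalue of $\Xi\Xi^\dagger/N$ tends to $(1+\sqrt\alpha)^2$. For $\alpha>1$, the smallest tends to $(1-\sqrt\alpha)^2$. Thus $\|H\|\le1+2\sqrt\alpha+o(1)$.

Hoeffding's inequality gives $\max|H_{ij}|=O(\sqrt{\ln N/N})$ with probability tending to one. Conditionally on row $i$ of $\Xi$, the variables $N|H_{ij}|^2$, $j\ne i$, are independent and subexponential. Bernstein's inequality and a union bound then give $\max_i\sum_j|H_{ij}|^2\le2\alpha$ with probability tending to one.

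Condition on $\Xi$. Split $K-H$ into its upper and lower triangles, and each triangle into real and imaginary parts. This gives four real matrices with independent centered entries. Bandeira and van Handel \cite{bvh} showed that such a matrix has norm at most $C'(\sigma+\sigma_*\sqrt{\ln N})$ with probability tending to one. Here $C'$ is absolute, $\sigma^2$ is the largest row or column sum of variances, and $\sigma_*$ bounds the entries. In our case $\sigma^2\le2\alpha/c$ and $\sigma_*\sqrt{\ln N}\to0$. This proves $k\le k_*$.

\emph{Norm of $X$.} The matrix $X_{ij}=c_{ij}c_{ji}H_{ij}^2/c^2$ is Hermitian, so $\|X\|^4\le\tr X^4$. In $E\tr X^4$, the $O(N^3)$ terms with a repeated index are each $O(N^{-4})$ by H\"older's inequality.

For four distinct indices, put $w_\mu=\xi_i^\mu\overline\xi{}_l^\mu$. Averaging over row $j$ of $\Xi$ gives
\[
Y=E_j\big[H_{ij}^2H_{jl}^2\big]=N^{-4}\Big[2\Big(\sum_\mu w_\mu\Big)^2-\sum_\mu w_\mu^2\Big].
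\]
Averaging over the fourth index gives $\overline Y$. Each such term is therefore a constant times $E|Y|^2=O(N^{-6})$. Altogether, $E\|X\|^4=O(1/N)$.

\emph{Limits of the sums.} Each of $N^{-1}\tr K^2$, $Q$, and $G_0$ has the form $N^{-2}\sum_{i\ne j}Z_{ij}$, where the $Z_{ij}$ have bounded second moments. Terms with disjoint index pairs are independent, so the variance is $O(1/N)$. The means follow from
\[
N\,E|K_{ij}|^2\to\frac\alpha c,\qquad N\,E[K_{ij}K_{ji}]\to\alpha_\eta,\qquad
E\frac1{2D+\ii(\omega_i-\omega_j)}=g_D .
\]
The last identity holds because $\omega_i-\omega_j$ has a symmetric law. This completes the proof.

\end{document}
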